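\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[colorlinks=true,linkcolor=red,citecolor=blue]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\epsilon}
\newcommand{\tO}{\tilde{O}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\dtv}{d_{\mathrm{TV}}}
\DeclareMathOperator{\poly}{poly}
\DeclareMathOperator{\tr}{tr}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{fact}{Fact}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\title{Which Distributions Can Be Sampled Perfectly\\ in a Data Stream?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We characterize the one-pass space complexity of every weighted $L_p$ sampling problem with $p\in(0,2]$. Such a problem is given by a nonnegative matrix $W$. A vector $f\in\Z^n$ receives insertions and deletions, a row $q$ is named after the stream ends, and the algorithm must output $i$ with probability proportional to $W_{qi}|f_i|^p$. A single row of ones gives $L_p$ sampling, for which Jayaram and Woodruff showed that perfect samples cost essentially no more than approximate ones.

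We prove that this holds for every $W$ and every $p>0$. Perfect sampling, sampling with constant error, and constant-factor estimation of the normalizing sum all have the same space complexity, up to polylogarithmic factors. For $p\le2$, this complexity lies between $\tilde\Omega(r)$ and $\tO(r^2)$, where $r$ is a probabilistic approximate rank of $W$. When $W$ is the incidence matrix of a set system, it is polynomially related to a deterministic rank that does not depend on $p$. A characterization of subset norms was previously known only for streams without deletions.

Finally, we show that any algorithm that estimates one row yields a one-pass coreset for all rows. From this we obtain a streaming analogue of the theorem of Jerrum, Valiant, and Vazirani. For every weighted $k$-uniform hypergraph, approximate counting and perfect sampling of hyperedges have polynomially related space complexity, and for $p\le2$ both are governed by the rank of one explicit matrix.
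\end{abstract}

\section{Introduction}

In the turnstile streaming model, a vector $f\in\Z^n$ starts at zero and receives updates $f_i\leftarrow f_i+\Delta$ of either sign. An algorithm reads the updates once, with far less memory than it would take to store $f$. Many algorithms in this model are built from \emph{$L_p$ samplers}, which return a coordinate $i$ with probability close to $|f_i|^p/\|f\|_p^p$.

The first $L_p$ samplers for $p>0$ \cite{MW10,AKO11,JST11} had a relative error $\nu$ in these probabilities, and their space grew polynomially in $1/\nu$. Jayaram and Woodruff \cite{JW18} showed that this dependence is unnecessary. For $p\le2$ they gave a \emph{perfect} sampler, whose error is an arbitrarily small inverse polynomial, in polylogarithmic space. Later work treated $p>2$ \cite{WXZ25} and improved the running time \cite{SWZ25,WZ26}.

Applications often need a sample from a distribution that is known only after the stream ends. The connectivity algorithm of Ahn, Guha, and McGregor \cite{AGM12} samples an edge from a cut determined by earlier samples. Adaptive sampling and leverage score sampling \cite{MRWZ20,MO24} reweight the rows of a matrix at the end of the stream. We study the following general problem.

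\begin{definition}\label{def:sampler}
Fix $p>0$ and a nonnegative integer matrix $W$ with row set $Q$ and column set $[n]$. For $q\in Q$, let
\[ Z_q(f)=\sum_{i=1}^n W_{qi}|f_i|^p,\qquad \mu_{q,f}(i)=\frac{W_{qi}|f_i|^p}{Z_q(f)}. \]
If $Z_q(f)=0$, let $\mu_{q,f}$ be the point mass on a symbol $\bot$. An algorithm reads the stream and is then given $q$. It is an \emph{$\alpha$-estimator} if its output lies in $[Z_q(f),\alpha Z_q(f)]$ with probability at least $2/3$. It is a \emph{sampler with error $\nu$} if its output is within total variation distance $\nu$ of $\mu_{q,f}$. A sampler is \emph{perfect} if $\nu$ can be made any inverse polynomial.
\end{definition}

The space needed depends strongly on $W$. It is linear for the identity matrix, and polylogarithmic for a row of ones when $p\le2$. The most general result we know of is due to Braverman, Krauthgamer, and Yang \cite{BKY18}, who studied $0/1$ matrices in response to a question of Nelson about universal sketches. For $p\in\{0,1\}$ and streams without deletions, they showed that the cost of estimation is essentially the size of the largest identity submatrix. They also showed that this characterization fails under deletions: long intervals have no large identity submatrix, yet require $\Omega(n)$ bits. Under deletions, matrix factorizations give upper bounds for \emph{additive} error \cite{BKMNS26}, and there is recent work on satisfiability of Boolean constraints \cite{BSV26}.

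This leaves two questions. For which $W$ can one sample in small space? And is the low cost of perfect sampling special to the $L_p$ distribution, or is it a general feature of the model?

\begin{figure}[t]
\centering\small
\begin{tabular}{|l|c|l|c|}
\hline
Weights & $p$ range & Space (bits) & Citation\\ \hline
one row of ones & $(0,2]$ & $\tO(1)$, perfect sampling & \cite{JW18}\\ \hline
one row of ones & $p>2$ & $\tO(n^{1-2/p})$, perfect sampling & \cite{WXZ25}\\ \hline
any set system, no deletions & $\{0,1\}$ & $\tilde\Theta(\text{largest identity submatrix})$, estimation & \cite{BKY18}\\ \hline
long intervals & $p\ge0$ & $\Omega(n)$, estimation & \cite{BKY18}\\ \hline
any matrix & $p>0$ & perfect sampling $=\tilde\Theta(\text{estimation})$ & Theorem \ref{thm:perfect}\\ \hline
any matrix & $(0,2]$ & between $\tilde\Omega(r_p(W))$ and $\tO(r_p(W)^2)$ & Theorem \ref{thm:rank}\\ \hline
any set system & $(0,2]$ & polynomially related to $\rho(W)$ & Theorem \ref{thm:boolean}\\ \hline
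\end{tabular}
\caption{One-pass space bounds. All rows but the third allow deletions.}\label{fig:results}
\end{figure}

\subsection{Our Contributions}

We answer both questions (see Figure \ref{fig:results}). First, for every $W$ and every $p>0$, an $s$-bit constant-factor estimator yields a perfect sampler that uses $\tO(s)$ bits. So does an $s$-bit sampler with error $1/9$ (Theorem \ref{thm:perfect}). The given algorithm is arbitrary, and its errors may depend on the order of the updates.

Second, we identify the common complexity of these problems in terms of the following two ranks. Here $m$ is a polynomial bound on the input, as in Section \ref{sec:prelim}.

\begin{definition}\label{def:rank}
Let $\eta=m^{-10}$. We write $r_p(W)$ for the least positive integer $r$ for which there is a random real matrix $M$, always of rank at most $r$, whose entries satisfy
\[ \Pr\big[\,|M_{qi}|^p\ge W_{qi}\,\big]\ge\tfrac12 \qquad\text{and}\qquad \E|M_{qi}|^p\le r\,(W_{qi}+\eta). \]
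For a $0/1$ matrix $W$, we write $\rho(W)$ for the least positive integer $r$ for which some real matrix of rank at most $r$ has entries in $[1,r]$ where $W$ is one, and in $[-1/n,1/n]$ where $W$ is zero.
\end{definition}

These are relatives of probabilistic rank \cite{AW17} and nondeterministic rank \cite{dW03}. For $p\le2$ we prove that $\tilde\Omega(r_p(W))$ bits are necessary, even if $f$ is never negative, and that $\tO(r_p(W)^2)$ bits suffice (Theorem \ref{thm:rank}). Both exponents are attained. For set systems we prove that $r_p(W)$ and $\rho(W)$ are polynomially related, up to logarithmic factors (Theorem \ref{thm:boolean}). Thus \emph{a set system admits $L_p$ sampling in polylogarithmic space if and only if $\rho(W)$ is polylogarithmic}.

Third, we pass from coordinates to sets of coordinates. Given weights $c_S$ on the $k$-subsets of $[n]$, we want to sample $S$ with probability proportional to $c_S\prod_{i\in S}|f_i|^p$. This includes random matchings and random bases of a matroid. Up to polynomial factors and powers of $k$, perfect sampling and approximate counting both have the complexity of the \emph{link matrix}, whose $(I,i)$ entry is $c_{I\cup\{i\}}$ (Theorem \ref{thm:sets}). This is a one-pass counterpart of the equivalences of Jerrum, Valiant, and Vazirani \cite{JVV86} and Sinclair and Jerrum \cite{SJ89}.

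Our results concern space only. Since $W$ is arbitrary, the algorithms are non-uniform, and we do not bound their running time. We also do not optimize logarithmic factors, so we do not improve the bounds of \cite{JW18} for a single row.

\subsection{Applications}

When the rows of $W$ are the costs of candidate solutions, one wants a \emph{coreset}, or sparsifier: a small weighted set of coordinates that preserves every cost. Much is known about when these exist \cite{LS10,KPS24,BG25}. Theorem \ref{thm:sparsifier} says when they can be found under deletions. If a single cost can be estimated in $s$ bits, then a coreset for all costs can be found in $\tO(s^2\eps^{-2}\log|Q|)$ bits. For example, this gives $k$-median coresets in every finite metric space.

The rank also separates problems that look alike. Let the universe be $\{0,1\}^k$, and suppose we want $k$ vectors, sampled in proportion to the product of their frequencies. If their matrix must have nonzero permanent, then $\poly(k)$ bits suffice. If it must have odd determinant, then $2^{\Omega(k)}$ bits are necessary. The link matrix of the second problem has small sparsifiers \cite{KPS24}, and it has none of the large triangular submatrices on which the turnstile lower bound of \cite{BKY18} relies. These examples are proved in Section \ref{sec:examples}.

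\subsection{Our Techniques}

\paragraph{Prior Algorithms.} Precision sampling \cite{AKO11,JST11} multiplies each coordinate by a heavy-tailed random variable and reports a coordinate that crosses a threshold. The crossing probability is proportional to $|f_i|^p$. The bias arises because the chance of \emph{noticing} the crossing depends on $i$. Jayaram and Woodruff remove this dependence by duplicating coordinates and analyzing a particular sketch that treats them symmetrically. An arbitrary estimator has no such symmetry.

\paragraph{Our Algorithm.} We let the chance $\kappa_i$ of noticing $i$ be arbitrary, and we cancel it. With Pareto multipliers, the value of a coordinate that has crossed the threshold has a known law, which does not depend on $f_i$. After seeing a candidate $i$, we plant a value with this law in other copies of the sketch and check whether they notice it. This gives coins of bias exactly $\kappa_i/2$. A geometric series, as in a Bernoulli factory \cite{KO94}, turns them into a coin of bias proportional to $1/\kappa_i$.

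\paragraph{Linearization.} A planted value must be indistinguishable from a real one, so we first replace the estimator by a linear sketch. Reductions of this kind are due to Li, Nguyen, and Woodruff \cite{LNW14}, to Hosseini, Lovett, and Yaroslavtsev \cite{HLY19}, and, for integer streams of polynomial length, to Jiang, Liu, and Yu \cite{JLY26}. We use the random prefix and the conditioning on memory states from \cite{HLY19,JLY26}. Because we need real inputs and a continuous decoder, we prove the version we use. Our proof makes rigorous a central limit heuristic mentioned in \cite{JLY26}.

\paragraph{The Lower Bound.} A correct sketch must detect a spike in the presence of any Gaussian noise of small weighted $L_p$ mass. Whitening the sketch against the noise gives a low-rank matrix whose entries are large enough. A minimax argument then finds one distribution of noise under which no entry is too large on average. For set systems we also remove the randomness. Low rank confines the very large entries to half of the columns, and we recurse on that half.

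\section{Preliminaries}\label{sec:prelim}

Throughout, $p>0$ is a constant and $m\ge n$ is a sufficiently large integer. The entries of $W$ lie in $\{0,\dots,m\}$. We identify equal rows, so $\log|Q|\le n\log(m+1)$. For integer $f$, the value $Z_q(f)$ is either $0$ or at least $1$. We take $1\le\alpha\le m$ and $1/m^2\le\eps\le1$.

The notation $\tO$ and $\tilde\Omega$ hides powers of $\log m$. A quantity is \emph{negligible} if it is at most $m^{-c}$, where $c$ can be made any constant by enlarging the constants of the construction. A perfect sampler is one with negligible error. We write $u\circ v$ for the entrywise product, $v_H$ for $v$ with the coordinates outside $H$ set to zero, $\lfloor v\rceil$ for the nearest integer vector, and $\Sigma^+$ for the pseudoinverse.

An $s$-bit algorithm is a distribution over deterministic automata with $2^s$ states. The answer of an automaton is a function of its final state and the query. We may assume $1\le s\le m^2$, since $f$ can be stored in $O(n\log m)$ bits. The random choice of automaton is not charged to the space. By Newman's argument \cite{New91}, it can be made non-uniformly with $O(\log m)$ stored bits, or $O(k\log m)$ bits when the output is a $k$-set.

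A stream is \emph{$m$-bounded} if the absolute values of its updates sum to at most $m$. It is \emph{strict} if $f\ge0$ at all times. We use one convention in all statements. \emph{Algorithms that we construct work on $m$-bounded streams. Algorithms that we assume, or whose space we bound from below, must work on $m^C$-bounded streams, for a constant $C$ depending on $p$ and $c$.} Since $m$ can be replaced by a power of itself, such statements can be chained.

\begin{fact}[Indexing; see \cite{ANTV02}]\label{fact:index}
If every $z\in\{0,1\}^h$ can be encoded in $s$ bits, with shared randomness, so that any one bit can be recovered with probability $2/3$, then $h<13s$.
\end{fact}

\begin{fact}[Gaussians]\label{fact:gauss}
If $v$ is in the range of $\Sigma$, then $\dtv(N(0,\Sigma),N(v,\Sigma))\le\frac12\sqrt{v^\top\Sigma^+v}$. A distribution on $\R^n$ with covariance $\Sigma$ has relative entropy at least $\frac12\phi(\Sigma)$ from $N(0,I)$, where $\phi(\Sigma)=\tr\Sigma-n-\ln\det\Sigma$.
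\end{fact}

\begin{fact}[Leverage scores]\label{fact:lev}
For $a_1,\dots,a_h\in\R^d$, the leverage scores
$\sup_u\langle u,a_i\rangle^2/\sum_j\langle u,a_j\rangle^2=a_i^\top(\sum_ja_ja_j^\top)^+a_i$
sum to at most $d$.
\end{fact}

\begin{fact}[\cite{JW18}]\label{fact:JW}
For $p\le2$, integer vectors whose dimension and entries are at most $m^{O(1)}$ have a perfect $L_p$ sampler that stores only a linear sketch of $\tO(1)$ bits. (A random inner product recognizes the zero vector.)
\end{fact}

\section{Real Linear Sketches}\label{sec:linear}

In this section we turn an estimator into a linear sketch that accepts real vectors. Let $\beta=4^p\alpha$.

\begin{lemma}\label{lem:linear}
Let $L\ge m$ be a fixed power of $m$, and suppose $W$ has an $s$-bit $\alpha$-estimator. Then there is a distribution over pairs $(A,E)$, where $A\in[-1,1]^{d\times n}$ with $d=O(s\log m)$ and $E$ is a randomized decoder, with the following properties.
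\begin{enumerate}[label=(\alph*),itemsep=0pt]
\item For every $q$ and every real $x\in[-L,L]^n$, with probability at least $1-1/L$,
\[ Z_q(x)\le E_q(Ax)\le\beta Z_q(x)+\tfrac12. \]
\item For every pair $(A,E)$ and all $u,u'$, we have $\dtv(E_q(u),E_q(u'))\le L^{O(1)}\|u-u'\|_2$.
\end{enumerate}
If the estimator is correct only on strict streams, then (a) holds for $x\ge0$.
\end{lemma}

\begin{proof}
Let $R$ be a large power of $L$, let $C_0$ be a large constant, and put
\[ \tau=C_0\sqrt n\,R^{1/3},\qquad \Lambda=\frac{\sqrt R}{100L\sqrt n},\qquad h=2R^2L. \]
Draw independent $X_1,\dots,X_R\sim N(0,I)$ and $G\sim N(0,\tau^2I)$, and let $Y=G-\sum_jX_j$. Feed the estimator the following vectors in order, using one update per coordinate for each:
\[ h\one,\quad \lfloor RX_1\rceil,\ \dots,\ \lfloor RX_R\rceil,\quad \lfloor R(\Lambda x+Y+2\tau L\one)\rceil-h\one. \]
With probability $0.99$, we have $\|G\|_\infty\le\tau L$ and $\|X_j\|_\infty\le L$ for all $j$. The stream is then $L^{O(1)}$-bounded, and its final vector is $R\Lambda(x+e)$, where
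\[ 0\le e_i\le4\tau L/\Lambda=O(nL^2R^{-1/6}). \]
It is also strict if $x\ge0$. Choose $R$ so large that $Z_q(e)\le\delta:=1/(4\beta)$.

Let $\hat Z$ be the estimator's answer divided by $(R\Lambda)^p$. Since $|a+b|^p\le2^p(|a|^p+|b|^p)$, the number $2^p(\hat Z+\delta)$ satisfies the inequalities in (a) with probability at least $0.66$. Let $\omega$ consist of the automaton and its states after each of $\lfloor RX_1\rceil,\dots,\lfloor RX_R\rceil$. This number is a function $\Psi_q(\omega,\Lambda x+Y)$. We show that $x$ can be replaced here by a projection of low dimension.

\emph{Few directions have small variance.} Given the automaton, fixing its states imposes a separate condition on each $X_j$. So the $X_j$ are independent given $\omega$. The sum of the relative entropies of their conditional laws from $N(0,I)$ therefore has expectation equal to the entropy of the states given the automaton, which is at most $Rs\ln2$. Let $\Sigma=\frac1R\sum_j\mathrm{Cov}(X_j\mid\omega)$. Fact \ref{fact:gauss} and the convexity of $\phi$ give $\E\,\phi(\Sigma)\le2s\ln2$.

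An eigenvalue $\lambda$ contributes $\lambda-1-\ln\lambda\ge0$ to $\phi(\Sigma)$, and it contributes more than $0.19$ if $\lambda<1/2$. Hence, with probability $0.99$, at most $800s$ eigenvalues are below $1/2$. In that case let $\Pi$ be the projection onto their eigenvectors. Otherwise let $\Pi=0$.

\emph{The vector $Y$ is nearly Gaussian.} Fix $\omega$, and obtain $Y'$ from $Y$ by replacing each $X_j$ with an independent Gaussian of the same conditional mean and covariance. For any measurable set $\mathcal S$, the function $z\mapsto\Pr[z+G\in\mathcal S]$ has third derivative $O(\|v\|_2^3/\tau^3)$ in each direction $v$, as one sees by differentiating the density of $G$. Exchange the $X_j$ one at a time, and expand this function around the common mean. The terms of order at most two agree in expectation. The centered third moments of both variables are $O(\E[\|X_j\|_2^3\mid\omega])$. Averaging over $\omega$ gives
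\[ \E_\omega\,\dtv(Y\mid\omega,\ Y'\mid\omega)=O(Rn^{3/2}/\tau^3)\le0.01. \]

\emph{The sketch.} Given $\omega$, the covariance of $Y'$ is $\tau^2I+R\Sigma$. When $\Pi$ captures all the small eigenvalues, Fact \ref{fact:gauss} shows that shifting $Y'$ by $\Lambda(I-\Pi)x$ moves its law by at most $\frac12\Lambda\|x\|_2\sqrt{2/R}\le0.01$. So $\Psi_q(\omega,\Lambda\Pi x+Y)$ satisfies the inequalities in (a) with probability at least $0.66-0.04=0.62$.

The sketch draws $\omega$, whose law does not depend on $x$ or $q$, and stores the coordinates of $\Pi x$ in an orthonormal basis. On each call, the decoder draws a fresh $Y$ from its law given $\omega$ and evaluates $\Psi_q$. The median of $O(\log L)$ independent copies gives (a). Property (b) follows from Fact \ref{fact:gauss}, since each copy adds a fresh $G$ to its input.
\end{proof}

Our algorithms store vectors $A(\xi\circ f)$, where the entries of $\xi$ are at most $m^{O(1)}$ except with negligible probability, and they call the decoder $m^{O(1)}$ times. By (b), rounding the entries of $A\,\mathrm{diag}(\xi)$ to $O(\log m)$ bits changes the output law negligibly. So each such vector costs $\tO(s)$ bits, and we analyze the algorithms in exact arithmetic.

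\section{The Sampling Algorithm}\label{sec:sampler}

We first build a \emph{trial}, which returns $i$ with probability a known multiple of $W_{qi}|f_i|^p$ and otherwise returns nothing. After the stream, a trial receives $q$ and a number $B$ with $\max\{1,Z_q(f)\}\le B\le m^{O(1)}$. Write $w_i=W_{qi}|f_i|^p$. We use Lemma \ref{lem:linear} with $L$ a sufficiently large power of $m$.

A \emph{Pareto variable} is a symmetric random variable $\chi$ with $\Pr[|\chi|^p>t]=1/t$ for $t\ge1$. If $0<|a|\le b$, then
\begin{equation}\label{eq:pareto}
\Pr[|a\chi|>b]=|a/b|^p,\quad\text{and given this event, $a\chi$ is distributed as $b\chi$.}
\end{equation}

\paragraph{Detectors.} A \emph{detector} draws independent multipliers $\xi_1,\dots,\xi_n$, each of which is $0$ with probability $1/2$ and Pareto otherwise. It also draws a pair $(A,E)$ and $J=\Theta(\log m)$ uniformly random sets $H_1,\dots,H_J\subseteq[n]$. With $\zeta=\xi\circ f$, it stores $A\zeta$ and every $A\zeta_{H_j}$.

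Put $\ell=4(1+\ln4n)$ and $\theta=2\beta\ell B$. The detector decodes each stored vector once. It \emph{flags} an index $i$ with $W_{qi}>0$ if
\[ E_q(A\zeta)\ge6\beta\theta\qquad\text{and}\qquad E_q(A\zeta_{H_j})\le\theta\ \text{ for all $j$ with } i\notin H_j. \]
Let $b_i=(B/W_{qi})^{1/p}$, so that $|f_i|\le b_i$. If $\xi_i=0$, then after the stream we can \emph{plant} $i$. That is, we use linearity to change $\zeta_i$ from $0$ to $b_i\chi$, for a fresh Pareto variable $\chi$. Let $\kappa_i$ be the probability that $i$ is flagged when $\zeta_i$ is replaced by $b_i\chi$.

\begin{lemma}\label{lem:detector}
Except with negligible probability, at most one index is flagged, and a flagged index $i$ satisfies $|\zeta_i|>b_i$. Moreover, $\kappa_i\ge1/(30\beta^2\ell)$ whenever $W_{qi}>0$.
\end{lemma}

\begin{proof}
Let $y_i=W_{qi}|\zeta_i|^p$ and $Y_i=\sum_{i'\ne i}y_{i'}$. With or without planting, we have $\|\zeta\|_\infty\le L$ and all $J+1$ estimates satisfy Lemma \ref{lem:linear}(a), except with negligible probability.

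Fix $\zeta$. With probability at least $1/4$, a set $H_j$ omits $i$ and carries at least half of $Y_i$. So, except with negligible probability, every $i$ has such a set. If $i$ is flagged, this set shows that $Y_i\le2\theta$. The first test shows that $\beta(y_i+Y_i)+\frac12\ge6\beta\theta$. Hence $y_i\ge3\theta$. This exceeds $Y_i$, which can happen for only one index. It also exceeds $B$, so $|\zeta_i|>b_i$.

For the second claim, note that $\Pr[y_{i'}>t]\le w_{i'}/t$ for all $t>0$ and $i'\ne i$. So with probability $3/4$ none of these values exceeds $4B$. Also
\[ \E\sum_{i'\ne i}\min\{y_{i'},4B\}\le\sum_{i'}\Big(\frac Bn+w_{i'}\ln4n\Big)\le\frac{\ell B}4. \]
By Markov's inequality, $Y_i\le\ell B$ with probability at least $1/2$. Independently, the planted value has $y_i=B|\chi|^p\ge6\beta\theta$ with probability $1/(12\beta^2\ell)$. If both events occur and the estimates are correct, then $i$ is flagged.
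\end{proof}

\begin{figure}[t]
\fbox{\parbox{0.97\textwidth}{\texttt{Trial}$(q,B)$\\
During the stream, maintain independent detectors $D_0,\dots,D_{T-1}$, where $T=\Theta(\beta^2\ell\log m)$.
\begin{enumerate}[itemsep=0pt,topsep=2pt]
\item If $D_0$ flags exactly one index, call it $i$. Otherwise return nothing.
\item Draw $t$ uniformly from $\{0,\dots,T-1\}$.
\item Plant $i$ in each of $D_1,\dots,D_t$ whose multiplier $\xi_i$ is zero.
\item If one of the planted detectors flags $i$, return nothing. Otherwise return $i$.
\end{enumerate}}}
\caption{One trial of the sampling algorithm.}\label{fig:trial}
\end{figure}

The trial is given in Figure \ref{fig:trial}. Its last three steps penalize the indices that are easy to notice.

\begin{lemma}\label{lem:trial}
A trial uses $\tO(\alpha^2s)$ bits. It returns each $i$ with probability $w_i/(TB)$, up to a negligible additive error.
\end{lemma}

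\begin{proof}
The space bound holds because $T=\tO(\alpha^2)$. An index with $W_{qi}=0$ is never returned, so assume $W_{qi}>0$. By \eqref{eq:pareto}, the event $|\zeta_i|>b_i$ has probability $w_i/(2B)$, and given this event $\zeta$ has exactly the planted law. By Lemma \ref{lem:detector}, Step 1 therefore selects $i$ with probability $\kappa_iw_i/(2B)$, up to a negligible error.

Each of $D_1,\dots,D_t$ is planted and flags $i$ with probability $\kappa_i/2$, independently of the others. So, up to a negligible error, $i$ is returned with probability
\[ \frac{\kappa_iw_i}{2B}\cdot\frac1T\sum_{t=0}^{T-1}\Big(1-\frac{\kappa_i}2\Big)^t=\frac{w_i}{TB}\Big(1-\Big(1-\frac{\kappa_i}2\Big)^T\Big). \]
The term $(1-\kappa_i/2)^T$ is negligible by Lemma \ref{lem:detector}.
\end{proof}

We never run more than $m^{O(1)}$ trials, so from now on we treat the probabilities in Lemma \ref{lem:trial} as exact. The next lemma gives the reverse reduction.

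\begin{lemma}\label{lem:reverse}
An $s$-bit sampler with error $1/9$ yields an $O(1)$-estimator that uses $O(s\log m)$ bits. The same holds if both algorithms are restricted to strict streams.
\end{lemma}

\begin{proof}
Let $U$ be the set of columns that hold the only nonzero entry of some row. If $f\in\{0,1\}^U$, querying such a row reveals the corresponding bit of $f$. So $|U|<13s$ by Fact \ref{fact:index}. We store these coordinates exactly, which handles all rows with at most one nonzero entry.

For the other rows, run $O(\log m)$ copies of the sampler on the stream multiplied by $D=\lceil m^{1/p}\rceil$. Then $Z=Z_q(Df)$ is either $0$ or at least $m$, and a majority vote for $\bot$ detects the first case. In the second case, fix two columns where row $q$ is nonzero. For each such column $i$ and each $t=m,2m,4m,\dots,m^{O(1)}$, add $\lceil(t/W_{qi})^{1/p}\rceil$ to coordinate $i$ in a duplicate of every final state. By itself, this update has weighted mass between $t$ and $2^pt$. Say that $t$ \emph{wins} if, for both columns $i$, at least $3/4$ of the copies then output $i$.

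Let $K$ be a large constant depending on $p$. If $t\ge KZ$, the updated coordinate holds at least $0.99$ of the mass, so it is output with probability above $0.87$. Now suppose $t\le Z/K$. One of the two columns held at most half of $Z$. After its update it holds at most $0.6$ of the mass, so it is output with probability below $0.72$. By Chernoff bounds, the least winning $t$ lies in $[Z/K,2KZ]$ with high probability. We output $Kt/D^p$.
\end{proof}

\begin{theorem}\label{thm:perfect}
Let $p>0$, and suppose $W$ has an $s$-bit $\alpha$-estimator. Then $W$ has a perfect sampler that uses $\tO(\alpha^5s)$ bits, and a $(1+\eps)$-estimator that uses $\tO(\alpha^5\eps^{-2}s)$ bits. If $W$ has an $s$-bit sampler with error $1/9$, the same conclusions hold with $\alpha=O(1)$.
\end{theorem}

\begin{proof}
The median of $O(\log m)$ copies of the estimator gives $B\in[Z_q(f),\alpha Z_q(f)]$, except with negligible probability. If $B=0$, output $\bot$, or the estimate $0$. Otherwise a trial returns an index with probability $Z_q(f)/(TB)\ge1/(\alpha T)$, and this index has law $\mu_{q,f}$. The sampler outputs the first index returned by $O(\alpha T\log m)$ independent trials. The estimator runs $O(\eps^{-2})$ times as many trials and rescales the fraction that return an index. The last statement follows from Lemma \ref{lem:reverse}.
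\end{proof}

\section{Sparsifiers and Sampling Sets of Coordinates}\label{sec:sets}

In this section we write $x_i=|f_i|^p$, so that $Z_q(f)=(Wx)_q$. Zero columns of $W$ play no role, and we set $x_i=0$ on them. A vector $\tilde x\ge0$ is an \emph{$\eps$-sparsifier} if $(1-\eps)Wx\le W\tilde x\le(1+\eps)Wx$ in every row.

\subsection{Unbiased Sparsifiers}

We implement sensitivity sampling \cite{LS10}. The next lemma shows that the existence of an estimator forces one mixture of rows to dominate all the rows.

\begin{lemma}\label{lem:cover}
Suppose $W$ has an $s$-bit $2$-estimator. Let $Q'\subseteq Q$ be nonempty, let $1\le B_q\le m^{O(1)}$ for $q\in Q'$, and put $\sigma_i=\max_{q\in Q'}W_{qi}/B_q$. There is a distribution $\mathcal D$ on $Q'$ such that $\E_{q\sim\mathcal D}[W_{qi}/B_q]\ge\sigma_i/K$ for all $i$, where $K=O(s)$.
\end{lemma}

\begin{proof}
Let $h=13s$ and $K=2^{p+4}h$. On the columns with $\sigma_i>0$, put $U_{qi}=W_{qi}/(B_q\sigma_i)$. If the lemma fails, the minimax theorem gives a distribution on these columns under which every row of $U$ has mean below $1/K$.

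Draw $i_1,\dots,i_{2h}$ independently from this distribution, and for each $a$ choose $q_a$, depending only on $i_a$, with $U_{q_ai_a}=1$. The sum $\sum_{b\ne a}U_{q_ai_b}$ has expectation at most $2^{-p-3}$. By Markov's inequality, in some outcome it is at most $2^{-p-2}$ for $h$ values of $a$. Keep only these values. Their columns $i_a$ are distinct.

Encode $z\in\{0,1\}^h$ by the vector $f'$ with $f'_{i_a}=z_a\lceil(m/\sigma_{i_a})^{1/p}\rceil$. Its entries are at most $m^{O(1)}$. Since $\sigma_i\le m$, rounding up increases a $p$-th power by a factor of at most $2^p$. So $Z_{q_a}(f')$ is at least $mB_{q_a}$ if $z_a=1$, and at most $mB_{q_a}/4$ if $z_a=0$. The estimator recovers $z_a$, contradicting Fact \ref{fact:index}.
\end{proof}

\begin{theorem}\label{thm:sparsifier}
Let $p>0$, and suppose $W$ has an $s$-bit $2$-estimator. There is an algorithm that uses $\tO(s^2\eps^{-2}\log(2|Q|))$ bits and whose output is negligibly far from a random vector $\tilde x\ge0$ with $\tO(s\eps^{-2}\log(2|Q|))$ nonzero entries such that
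\begin{enumerate}[label=(\roman*),itemsep=0pt]
\item $\tilde x$ is an $\eps$-sparsifier, except with negligible probability;
\item $\E\tilde x=x$, and $W\tilde x\le m^3Wx$ always.
\end{enumerate}
\end{theorem}

\begin{proof}
Medians of $O(\log(m|Q|))$ copies of the estimator give numbers $B_q\in[Z_q(f),2Z_q(f)]$ for all $q$ at once, except with negligible probability. Condition on such numbers, and let $Q'=\{q:B_q>0\}$. If $Q'$ is empty, output $0$. Otherwise take $\mathcal D$ from Lemma \ref{lem:cover}.

Run $N=\Theta(KT\eps^{-2}\log(m|Q|))$ independent trials, each with its own $q\sim\mathcal D$ and with $B=B_q$. A trial returns $i$ with probability $u_ix_i$, where
\[ u_i=\frac1T\,\E_{q\sim\mathcal D}\Big[\frac{W_{qi}}{B_q}\Big]\ge\frac{\sigma_i}{KT} \]
is known to the algorithm. Each time $i$ is returned, add $1/(Nu_i)$ to $\tilde x_i$. If $x_i>0$ then $\sigma_i>0$, and so $\E\tilde x=x$.

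For $q\in Q'$, one trial adds at most $KTB_q/N\le2KT(Wx)_q/N$ to $(W\tilde x)_q$. For $q\notin Q'$ it adds nothing. Since $2KT\le m^3$, this proves (ii). A Chernoff bound and a union bound over $Q'$ prove (i).
\end{proof}

\subsection{Counting and Sampling Hyperedges}

Fix weights $c_S\in\{0,\dots,m\}$ on the $k$-subsets of $[n]$, and let
\[ P(f)=\sum_{|S|=k}c_S\prod_{i\in S}|f_i|^p. \]
An estimator for $P$ approximates $P(f)$. A sampler for $P$ outputs $S$ with probability proportional to its term, or $\bot$ if $P(f)=0$. Errors are measured as in Definition \ref{def:sampler}. The \emph{link matrix} $W$ has a row for each $(k-1)$-set $I$, with $W_{Ii}=c_{I\cup\{i\}}$ for $i\notin I$ and $W_{Ii}=0$ for $i\in I$.

\begin{theorem}\label{thm:sets}
Let $p>0$, and let $W$ be the link matrix of $P$.
\begin{enumerate}[label=(\alph*),itemsep=0pt]
\item If $P$ has an $s$-bit $\alpha$-estimator, then $W$ has a $2$-estimator that uses $\tO(\alpha^5s)$ bits. If $P$ has an $s$-bit sampler with error $1/10$, the same holds with $\alpha=O(1)$.
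\item If $W$ has an $s$-bit $2$-estimator, then $P$ has a perfect sampler that uses $\tO(k^4s^2)$ bits and, for $\eps\ge4/m$, a $(1+\eps)$-estimator that uses $\tO(k^3\eps^{-2}s^2)$ bits.
\end{enumerate}
\end{theorem}

\begin{proof}
(a) Given the query $I$, add $D$ to each coordinate in $I$, where $D$ is a large power of $m$. Call the result $f'$, and let $\gamma=\prod_{i\in I}|f'_i|^p$. Then $\gamma$ is within a factor $2$ of $D^{p(k-1)}$. The sets containing $I$ contribute $\gamma Z_I(f)$ to $P(f')$.

A set that misses $j\ge1$ elements of $I$ has $j+1$ elements outside $I$. There are at most $n^{2j+1}$ such sets, and each contributes at most $\gamma\,m^{1+p(j+1)}(2/D)^{pj}$. For large $D$, their total over all $j$ is at most $\gamma m^{-3}$.

Hence an $\alpha$-estimate of $P(f')$, multiplied by $2D^{-p(k-1)}$, lies in $[Z_I(f),\,4\alpha(Z_I(f)+m^{-3})]$. Replacing values below $1$ by $0$ gives an $8\alpha$-estimator for $W$. Given a sample $S$ instead, output the element of $S\setminus I$ if $S\supseteq I$, and output $\bot$ otherwise. This is a sampler for $W$ with error at most $1/10+m^{-3}\le1/9$. In both cases, apply Theorem \ref{thm:perfect}.

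(b) Consider the multilinear form
\[ \Phi(x^1,\dots,x^k)=\sum_{i_1,\dots,i_k\text{ distinct}}c_{\{i_1,\dots,i_k\}}\,x^1_{i_1}\cdots x^k_{i_k}, \]
and let $\Phi_0=\Phi(x,\dots,x)=k!\,P(f)$. If all arguments but one are fixed and nonnegative, then $\Phi$ is a nonnegative combination of the rows of $W$. So replacing the arguments of $\Phi_0$ one at a time by $\eps'$-sparsifiers changes it by a factor between $(1-\eps')^k$ and $(1+\eps')^k$. Since $\log|Q|\le k\log n$, Theorem \ref{thm:sparsifier} with $\eps'=\eps/(4k)$ gives the estimator.

For the sampler, take $\eps'=1/(4k)$. Use one sparsifier $\tilde x$ to compute $B=2\Phi(\tilde x,\dots,\tilde x)$. Except with negligible probability, $B\in[\frac32\Phi_0,\frac83\Phi_0]$. Condition on such a value, and output $\bot$ if $B=0$.

A \emph{round} uses $k$ further independent vectors $\tilde x^1,\dots,\tilde x^k$ from Theorem \ref{thm:sparsifier}. Let $\tilde\Phi=\Phi(\tilde x^1,\dots,\tilde x^k)$. If $\tilde\Phi\le B$, the round selects each tuple with probability equal to its term in $\tilde\Phi$ divided by $B$, and returns the underlying set. In all other cases it returns nothing. By independence and unbiasedness, the terms belonging to $S$ have total expectation $k!\,c_S\prod_{i\in S}x_i$. So the round returns $S$ with probability $k!\,c_S\prod_{i\in S}x_i/B$, apart from losses that sum to $\E[\tilde\Phi\,\one_{\tilde\Phi>B}]/B$.

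To bound the losses, let $F_j\le m^3$ be the least number with $W\tilde x^j\le F_jWx$. The $F_j$ are independent, and $\tilde\Phi\le\Phi_0\prod_jF_j$. Thus $\tilde\Phi>B$ forces some $F_j>1+\eps'$, an event of negligible probability $\delta$ for each $j$. The losses sum to at most $km^3\delta\,(1+\eps'+m^3\delta)^{k-1}$, which is negligible. A round returns a set with probability at least $1/3$, and we output the first set returned in $O(\log m)$ rounds.
\end{proof}

\section{Lower Bounds and the Rank Characterization}\label{sec:lower}

We now assume $p\in(0,2]$ and relate the space complexity to the ranks of Definition \ref{def:rank}.

\subsection{General Weights}

\begin{lemma}\label{lem:lower}
If $W$ has an $s$-bit $\alpha$-estimator for strict streams, then $r_p(W)=\tO(\alpha s)$.
\end{lemma}

\begin{proof}
Take $(A,E)$ from Lemma \ref{lem:linear}, with $L$ large. Every row of $M$ will lie in the row space of $A$, so $M$ will have rank at most $d$. Fix $q$. Let $w_i=W_{qi}+\eta$, and let $a_i$ be the $i$-th column of $A$ divided by $w_i^{1/p}$. For $v\in\R^n$, the vector $x$ with $x_i=v_i/w_i^{1/p}$ has sketch $\sum_iv_ia_i$. It satisfies $Z_q(x)\le\|v\|_p^p$, and also $Z_q(x)\ge|v_i|^p/2$ whenever $W_{qi}>0$.

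Let $J=\lceil\log_2n\rceil$. A \emph{noise profile} is obtained by choosing, for each $t=0,\dots,J$, a list of $2^t$ columns, and setting
\[ y_i^2=n^{-2/p}+\sum_{t=0}^J2^{-2t/p}\cdot(\text{number of occurrences of $i$ in list $t$}). \]
There are finitely many profiles. Since $p/2\le1$, each has $\|y\|_p^p\le J+2$. Given $A$ and $y$, let
\[ \Sigma=\sum_iy_i^2a_ia_i^\top,\qquad \lambda_i=a_i^\top\Sigma^+a_i=\sup_u\frac{\langle u,a_i\rangle^2}{u^\top\Sigma u}\le n^{2/p}. \]

\emph{Every profile makes $\lambda_i$ large.} Put $h=\sqrt{2\ln400n}$, $U=(2h)^p(J+2)$ and $\Gamma=(4\beta U)^{1/p}$. Fix $y$ and a column $i$ with $W_{qi}>0$. Let $v=y\circ(g+h\one)$, where $g\sim N(0,I)$. With probability $0.995$ we have $0\le v\le2hy$. In that case the vector $x$ corresponding to $v$ has $Z_q(x)\le U$, and the one corresponding to $v+\Gamma e_i$ has $Z_q(x)\ge2\beta U$. Both lie in $[0,L]^n$. So the decoder tells them apart with error at most $0.01$ on each side.

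Given $(A,E)$, the two sketches are Gaussians with covariance $\Sigma$ whose means differ by $\Gamma a_i$. Fact \ref{fact:gauss} gives $\E\min\{1,\Gamma\sqrt{\lambda_i}/2\}\ge0.98$, and hence
\begin{equation}\label{eq:large}
\Pr_A\big[\Gamma\sqrt{\lambda_i}\ge1\big]\ge0.96.
\end{equation}

\emph{Some random profile keeps every $\lambda_i$ small.} We use a leave-one-out argument, as in \cite{CLMMPS15}. Fix $A$ and a distribution $\pi$ on $[n]$. Draw $i$ and all entries of all lists independently from $\pi$. Consider $a_i$ together with the $2^t$ vectors of list $t$. By symmetry and Fact \ref{fact:lev}, the leverage score of $a_i$ among these has expectation at most $d/2^t$. If this score is at most $1/2$, then for every $u$,
\[ \langle u,a_i\rangle^2\le\sum_{j\text{ in list }t}\langle u,a_j\rangle^2\le2^{2t/p}\,u^\top\Sigma u. \]
Thus $\Pr[\lambda_i^{p/2}>2^t]\le2d/2^t$. Since $\lambda_i^{p/2}\le2^J$, we get
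\begin{equation}\label{eq:small}
\E\,\lambda_i^{p/2}\le1+\sum_{t<J}2^t\Pr[\lambda_i^{p/2}>2^t]\le1+2dJ.
\end{equation}
Now apply the minimax theorem to the finite game in which one player chooses $y$, the other chooses $i$, and the payoff is $\E_A\lambda_i^{p/2}$. It gives a distribution on profiles, independent of $A$, under which $\E_{A,y}\lambda_i^{p/2}\le1+2dJ$ for every fixed $i$.

\emph{The matrix.} Draw $y$ from this distribution, draw $u\sim N(0,\Sigma^+)$, and let row $q$ of $M$ be $2\Gamma u^\top A$. Given $A$ and $y$, the entry $M_{qi}$ is distributed as $2\Gamma w_i^{1/p}\sqrt{\lambda_i}$ times a standard Gaussian. A standard Gaussian has magnitude at least $1/2$ with probability above $0.6$. So \eqref{eq:large} gives $\Pr[|M_{qi}|^p\ge W_{qi}]\ge1/2$, which is trivial when $W_{qi}=0$. Finally, $\E|M_{qi}|^p\le(2\Gamma)^p(1+2dJ)\,w_i=\tO(\alpha s)\,w_i$.
\end{proof}

For the converse we combine sketches linearly after the stream, as in \cite{AGM12,MRWZ20}, and correct the weights by rejection.

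\begin{lemma}\label{lem:upper}
If $r=r_p(W)$, then $W$ has a perfect sampler that uses $\tO(r^2)$ bits.
\end{lemma}

\begin{proof}
A round draws $J=\Theta(\log m)$ independent copies $M^1,\dots,M^J$ of $M$. Given $q$, define
\[ v_{t,i}=M^t_{qi}f_i,\qquad \bar W_i=\sum_t|M^t_{qi}|^p. \]
Except with negligible probability, $W_{qi}\le\bar W_i\le m^{O(1)}$ for all $i$.

Write $M^t=U^tV^t$, where $V^t$ has at most $r$ orthonormal rows. Then $v$ is a known linear combination of at most $Jr$ vectors that do not depend on $q$. Each of these is the entrywise product of $f$ with a row of some $V^t$, placed in block $t$. We sketch all of them with the same matrix from Fact \ref{fact:JW}. This costs $\tO(r)$ bits and yields one $L_p$ sample from $v$. To make the vectors integral after scaling, round $U^t$ and $V^t$ to multiples of a small power of $1/m$, and use twice their product as $M^t$. On the event above, this preserves $\bar W_i\ge W_{qi}$ and changes $|M^t_{qi}|^p$ to at most $O(|M^t_{qi}|^p+\eta)$.

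Accept a sample $(t,i)$ with probability $W_{qi}/\bar W_i$. The probability of sampling and accepting the index $i$ is $W_{qi}|f_i|^p/\|v\|_p^p$. So an accepted index has law $\mu_{q,f}$, and nothing is accepted if $Z_q(f)=0$. If $Z_q(f)\ge1$, then $\eta\|f\|_p^p\le Z_q(f)$, and Markov's inequality gives $\|v\|_p^p=O(Jr)Z_q(f)$ with probability $0.9$. A round with $O(Jr)$ independent samples then accepts with probability at least $1/2$. Run $O(\log m)$ rounds, and output the first accepted index, or $\bot$ if there is none.
\end{proof}

Lemmas \ref{lem:reverse}, \ref{lem:lower} and \ref{lem:upper} together give the characterization.

\begin{theorem}\label{thm:rank}
Let $p\in(0,2]$ and $r=r_p(W)$. Even on strict streams, every $\alpha$-estimator for $W$ uses $\tilde\Omega(r/\alpha)$ bits, and every sampler with error $1/9$ uses $\tilde\Omega(r)$ bits. On general turnstile streams, $W$ has a perfect sampler that uses $\tO(r^2)$ bits.
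\end{theorem}

\begin{remark}
Neither exponent can be improved. For the identity matrix the space is $\tilde\Theta(n)$, and $r_p=\Theta(n)$ because some outcome of $M$ has a diagonally dominant submatrix of size $\Omega(n)$. For the other extreme, split $b^2$ columns into $b$ blocks of size $b$. Let row $i$ have weight $2b$ on column $i$, weight $1$ on the rest of its block, and weight $0$ elsewhere. A matrix that is constant on each diagonal block shows that $r_p\le2b$. But a $2$-estimator recovers any bit of $f\in\{0,1\}^{b^2}$, so it uses $\Omega(b^2)$ bits.
\end{remark}

\subsection{Set Systems}

For $0/1$ matrices we can remove both the randomness and the dependence on $p$. Averaging copies of $M$ does not suffice, because its entries may have heavy tails. We control these with a standard consequence of Lewis weights \cite{Lew78}, for which we include a proof.

\begin{lemma}\label{lem:lewis}
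Let $V\subseteq\R^U$ be a subspace, and let $\tau_i=\sup\{|v_i|^p: v\in V,\ \|v\|_p\le1\}$. Then $\sum_i\tau_i\le\dim V$.
\end{lemma}

\begin{proof}
Discard the coordinates with $\tau_i=0$, and rescale by $v'_i=\tau_i^{1/2-1/p}v_i$. If $\|v\|_p\le1$, then $(v'_i)^2=|v_i|^p(|v_i|^p/\tau_i)^{2/p-1}\le|v_i|^p$, so $\|v'\|_2\le1$. A vector attaining $\tau_i$ has $(v_i')^2=\tau_i$. So the $i$-th leverage score of the rescaled subspace is at least $\tau_i$, and Fact \ref{fact:lev} applies.
\end{proof}

\begin{theorem}\label{thm:boolean}
Let $W$ be a $0/1$ matrix, let $p\in(0,2]$, and let $m=\poly(n)$. Then
\[ r_p(W)\le\rho(W)^{O(1)}\qquad\text{and}\qquad\rho(W)\le(r_p(W)\log n)^{O(1)}. \]
Consequently $W$ has a perfect sampler that uses $(\rho(W)\log n)^{O(1)}$ bits, and every $s$-bit $\alpha$-estimator for strict streams satisfies $\rho(W)\le(\alpha s\log n)^{O(1)}$.
\end{theorem}

\begin{proof}
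Take a matrix witnessing $\rho=\rho(W)$, and raise each entry to a constant integer power $t$ with $n^{-tp}\le\eta$. The rank and the entries of the result are at most $\rho^t$. This proves the first inequality.

For the second, let $r=r_p(W)$. If the rows of $W$ shatter $h$ columns, then the sampler of Lemma \ref{lem:upper} recovers any bit of a $0/1$ vector supported on these columns. So $h=\tO(r^2)$ by Fact \ref{fact:index}, and the Sauer--Shelah lemma gives $\log|Q|=\tO(r^2)$.

We claim that every nonempty set $U$ of columns has a subset $U'$ of at least half its size on which $\rho$ is at most $(r\log n)^{O(1)}$. Applying the claim $O(\log n)$ times to the remaining columns, and placing the resulting matrices side by side, then proves the inequality.

Draw $T=\Theta(\log(n|Q|))$ independent copies $M^t$ of $M$, restricted to $U$. Call $t$ \emph{good for $q$} if
\[ \sum_{j\in U}|M^t_{qj}|^p\le20r|U|\qquad\text{and}\qquad\sum_{j\in U:\,W_{qj}=0}|M^t_{qj}|^p\le10rn\eta. \]
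Each condition fails with probability at most $1/10$. So for a fixed pair $(q,i)$, with probability at least $0.3$ the copy $t$ is good for $q$ and has $|M^t_{qi}|\ge W_{qi}$. Fix an outcome in which every pair has such a copy, and define
\[ N_{qi}=\sum_{t\text{ good for }q}(M^t_{qi})^2. \]
Squaring entries at most squares the rank, and zeroing rows does not increase it. So $N$ has rank at most $Tr^2$. If $W_{qi}=1$, then $N_{qi}\ge1$. If $W_{qi}=0$, then $N_{qi}\le T(10rn\eta)^{2/p}\le1/n$, because $r\le n$ and $T=O(n)$.

It remains to bound the large entries. Let $V\subseteq\R^U$ be spanned by the rows of all the $M^t$, so that $\dim V\le Tr$. By Lemma \ref{lem:lewis}, the set $U'=\{i:\tau_i\le2Tr/|U|\}$ contains at least half of $U$. If $i\in U'$ and $t$ is good for $q$, then $|M^t_{qi}|^p\le20r|U|\,\tau_i\le40Tr^2$. Hence $N_{qi}\le T(40Tr^2)^{2/p}$ on $U'$. Since $T=\tO(r^2)$, this proves the claim. The last statement follows from Theorem \ref{thm:rank}.
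\end{proof}

\begin{remark}
The case $p>2$ follows. Let $b$ be the size of the largest set in the system. The $L_p$ and $L_2$ norms on any of its sets agree up to a factor $\sqrt b$. So, by Theorem \ref{thm:perfect}, the two space complexities agree up to a factor $\tO(b^{O(1)})$. Since $b^{\Omega(1)}$ bits are necessary for $p>2$ \cite{BJKS04}, the space is polynomially related to $\rho(W)+b$, up to logarithmic factors.
\end{remark}

Combining Theorems \ref{thm:perfect}, \ref{thm:sets} and \ref{thm:boolean} classifies hypergraphs.

\begin{corollary}\label{cor:hyper}
Let $p\in(0,2]$ and $m=\poly(n)$. For a family of $k$-uniform hypergraphs (weights $c_S\in\{0,1\}$) with link matrices $W$, the following are equivalent: $\poly(k,\log n)$ bits suffice for a $\poly(k,\log n)$-estimator of $P$; $\poly(k,\log n)$ bits suffice for a perfect sampler; and $\rho(W)\le\poly(k,\log n)$.
\end{corollary}

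\subsection{Examples}\label{sec:examples}

We use one standard gadget. Choose $J=\Theta(k\log n)$ random functions $g_j:[n]\to[2k]$. For $|I|\le k$, let $V_{Ii}$ be the number of $j$ with $g_j(i)\notin g_j(I)$. This \emph{avoidance matrix} has rank at most $2kJ$, and $V_{Ii}=0$ for $i\in I$. By a union bound, some choice of functions gives $1\le V_{Ii}\le J$ whenever $i\notin I$.

\paragraph{Permanents.} Let the universe be $\{0,1\}^k$, and let $c_S=1$ if the matrix with rows $S$ has nonzero permanent. Expanding along the last row shows that $W_{Ii}=1$ exactly when $i\notin I$ and $\langle u_I,i\rangle\ge1$. Here $u_I\in\{0,1\}^k$ marks the maximal square submatrices of $I$ that have nonzero permanent. The matrix with entries $\langle u_I,i\rangle V_{Ii}$ shows that $\rho(W)\le\poly(k)$. So $\poly(k)$ bits suffice for perfect sampling.

\paragraph{Determinants.} Now let $c_S=1$ if $S$ is a basis of $\mathbb F_2^k$. The link matrix is the matrix of inner products modulo $2$, of order $n=2^k$. Subtracting $1/2$ from a witness for $\rho(W)$ gives a matrix of rank at most $\rho(W)+1$ whose signs form a Hadamard matrix. Forster \cite{For02} proved that such a matrix has rank at least $\sqrt n$. By Theorems \ref{thm:sets} and \ref{thm:boolean}, sampling with error $1/10$ needs $2^{\Omega(k)}$ bits.

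\paragraph{Clustering.} Fix a metric on $[n]$ with integer distances at most $m$. For a set $I$ of $k$ centers, let $W_{Ii}$ be the distance from $i$ to $I$. There is a random tree with $O(\log m)$ levels, with equal edge lengths within each level and with the points as leaves, that never shrinks a distance and stretches each by $O(\log n)$ in expectation \cite{FRT04}. The tree distance from $i$ to $I$ is a weighted sum, over the levels, of the indicator that the ancestor of $i$ is not an ancestor of a center. Replacing each indicator by an avoidance matrix gives $r_1(W)=\tO(k^2)$. Theorems \ref{thm:rank}, \ref{thm:perfect} and \ref{thm:sparsifier} then give a $k$-median coreset in $\poly(k,1/\eps,\log m)$ bits.

\section{Conclusion}

For every matrix of weights, perfect sampling in a turnstile stream costs the same as constant-factor estimation, up to logarithmic factors. For $p\le2$, this cost is small exactly when the weights have small approximate rank. Through the link matrix, the same criterion decides which distributions on $k$-sets can be sampled.

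Several questions remain. Our parameter determines the space only up to a square, and we do not know a comparably simple parameter that is tight up to logarithms. We also do not know whether the randomness in $r_p(W)$ can be removed for general weights. Our lower bounds use polynomially large frequencies, so they do not cover $p=0$ or streams whose final vector must be Boolean. Linear algebra over finite fields helps in those settings, and we expect a different rank to govern them. Finally, it would be useful to know for which succinctly described matrices our algorithms can be made to run in polynomial time.

\end{document}
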